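\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\init}{\operatorname{in}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[F-regularity and square-free support]{F-regularity of polynomials with square-free support via Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Conca, De Stefani, N\'u\~nez-Betancourt, and Smirnov: in characteristic $p>0$, the irreducible factors of a polynomial $f$ with square-free support define a geometrically F-rational ring. We observe that if $f^{p-1}J\subseteq J^{[p]}$, then every element of a reduced Gr\"obner basis of the ideal $J$ divides $f$. The theorem then follows from the definition of tight closure.
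\end{abstract}

\maketitle

\section{Introduction}

A nonzero polynomial over a field is called \emph{square-free supported} when its degree in each variable is $0$ or $1$. Matroid support polynomials are of this kind, and Bath and Walther \cite{BW} proved that those of connected matroids define strongly F-regular hypersurfaces in positive characteristic. Over an algebraically closed field of characteristic zero, Bath, Musta\c{t}\u{a}, and Walther showed that every irreducible square-free supported polynomial defines a hypersurface with rational singularities, and they asked about F-rationality in characteristic $p$ \cite[Theorem~1.1 \& Question~1.2]{BMW}. Conca, De Stefani, N\'u\~nez-Betancourt, and Smirnov settled the question with the following result \cite[Theorem~2.14]{CDNS}, of which this note gives an elementary proof.

\begin{theoremx}[{Theorem~\ref{ThmMain}}]\label{ThmA}
Suppose that $K$ is a field of characteristic $p>0$ and that $f_1,\ldots,f_t$ are the irreducible factors of a square-free supported polynomial $f\in S=K[x_1,\ldots,x_n]$. Then $S/(f_1,\ldots,f_t)$ is geometrically F-rational.
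\end{theoremx}

The original proof passes to an algebraically closed field, moves a given point to the origin, and argues by induction on $n$, with a change of ground field at each step. It relies on Glassbrenner's criterion \cite{Gla}, which builds on theorems of Fedder \cite{Fed} and of Hochster and Huneke \cite{HH89}, and on faithfully flat descent of F-rationality. More recently, Larson \cite{Lar} proved that all multiplicity-free subvarieties of $(\mathbb{P}^1)^n$ are geometrically F-rational, which recovers the result of \cite{CDNS}. His argument applies to many more varieties. It uses Brion's theorem that they are normal and Cohen--Macaulay \cite{Bri}, together with alterations and a vanishing theorem from \cite{BST}.

The proof below needs no induction, no test elements, and no criterion for F-singularities, and it works directly over any field of characteristic $p$. Its only inputs are unique factorization and the existence of reduced Gr\"obner bases. It shows that all ideals of the quotient are tightly closed, as a consequence of the following statement.

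\begin{theoremx}[{Theorem~\ref{ThmDivisors}}]\label{ThmB}
With $S$ and $f$ as above, an ideal $J\subseteq S$ satisfies $f^{p-1}J\subseteq J^{[p]}$ if and only if it is generated by divisors of $f$.
\end{theoremx}

Several ingredients are borrowed. Multiplication by $f^{q-1}$ is Fedder's device \cite{Fed}, and degree estimates for coordinates in a monomial basis of $S$ over $S^q$ appear in work of Blickle, Musta\c{t}\u{a}, and Smith \cite{BMS}. The auxiliary ideal in Lemma~\ref{LemmaCore} is a version of the splitting prime of Aberbach and Enescu \cite{AE} and of the Cartier core \cite{Bad,Bro}. The closest precedent for Theorem~\ref{ThmB} is due to Knutson: for $f=x_1\cdots x_n$ it is the description of compatibly split ideals in \cite[Lemma~1]{Knu}, and if only the leading monomial of $f$ is assumed square-free, compatibly split ideals still have square-free initial ideals (\cite[Theorem~4]{Knu}, see also \cite{KV}). The point added here is that square-free support determines the elements of the reduced Gr\"obner basis themselves.

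\section{F-regularity of square-free supported polynomials}

\begin{notation}
Throughout, $K$ is a field of characteristic $p>0$, and $q$ ranges over the powers $p^e$ with $e\geq 1$. We fix a square-free supported polynomial $f\in S=K[x_1,\ldots,x_n]$ with irreducible factors $f_1,\ldots,f_t$, and we put $Q=(f_1,\ldots,f_t)$ and $R=S/Q$. The set of monomials occurring in $u\in S$ is denoted by $\supp(u)$.
\end{notation}

\subsection{Extending the ground field}
The next fact is known \cite[Section~2.1]{CDNS}. We need it only for the word ``geometrically'' in Theorem~\ref{ThmA}, and we include a direct argument.

\begin{lemma}\label{LemmaIrred}
For every field extension $K\subseteq L$, each $f_i$ is irreducible in $L[x_1,\ldots,x_n]$.
\end{lemma}

\begin{proof}
Let $f_i=gh$ with $g,h\in L[x_1,\ldots,x_n]$. Since $gh$ divides $f$ and degrees in each variable add, no variable occurs in both $g$ and $h$. Hence the product of any coefficient of $g$ with any coefficient of $h$ is a coefficient of $f_i$, and lies in $K$. Rescale so that some coefficient of $h$ is $1$. Then $g\in S$, and dividing by a nonzero coefficient of $g$ shows that $h\in S$ too. So $g$ or $h$ is constant.
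\end{proof}

\subsection{Frobenius powers and components}
For an ideal $I$, we write $I^{[q]}$ for the ideal generated by the $q$th powers of its elements.

\begin{definition}[{\cite{HH90}}]
Let $I$ be an ideal in a Noetherian ring $A$ of characteristic $p$. The \emph{tight closure} $I^*$ consists of those $z\in A$ for which some $c\in A$, lying in no minimal prime, satisfies $cz^q\in I^{[q]}$ for all $q\gg0$. The ring $A$ is \emph{F-regular} if $I^*=I$ for every ideal $I$ of every localization of $A$.
\end{definition}

F-rationality requires $I^*=I$ only for parameter ideals, so F-regular rings and their localizations are F-rational. A $K$-algebra $A$ has one of these properties \emph{geometrically} if $A\otimes_K L$ has it for all field extensions $K\subseteq L$.

Choose a basis $\Lambda_q$ of $K$ over $K^q$, which may be infinite. The elements $b=\lambda x^a$ with $\lambda\in\Lambda_q$ and $a\in\{0,\ldots,q-1\}^n$ form a basis of $S$ over $S^q$. Thus every $u\in S$ is uniquely a finite sum
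\[
u=\sum_b (u_b)^q\, b,\qquad u_b\in S.
\]
We call the $u_b$ the \emph{$q$-components} of $u$. By uniqueness, $u\mapsto u_b$ is additive and $(s^qu)_b=s\,u_b$ for $s\in S$. Therefore, for every ideal $I\subseteq S$,
\begin{equation}\label{EqComp}
u\in I^{[q]}\iff \text{all $q$-components of $u$ lie in $I$}.
\end{equation}

Square-free support enters the argument through one inequality.

\begin{lemma}\label{LemmaSupport}
Let $u\in S$. Every monomial of a $q$-component of $uf^{q-1}$ divides a monomial of $u$.
\end{lemma}

\begin{proof}
Suppose that $x^\gamma$ occurs in the component indexed by $b=\lambda x^a$. Then $x^{q\gamma+a}$ occurs in $uf^{q-1}$, because $\Lambda_q$ is linearly independent over $K^q$. So $q\gamma+a=\alpha+\beta$ for some $x^\alpha\in\supp(u)$ and $x^\beta\in\supp(f^{q-1})$. For each $i$ we have $\beta_i\leq q-1$, and hence
\[
q\gamma_i\leq \alpha_i+q-1<q(\alpha_i+1).
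\]
This gives $\gamma_i\leq\alpha_i$.
\end{proof}

\subsection{Main results}
Fix any monomial order on $S$. A nonzero ideal $J$ is generated by its reduced Gr\"obner basis \cite[Chapter~2, \S7]{CLO}. For each element $u$ of this basis, the leading monomial of $u$ is a minimal generator of the initial ideal $\init(J)$, and no other monomial of $u$ belongs to $\init(J)$.

\begin{theorem}\label{ThmDivisors}
An ideal $J\subseteq S$ satisfies $f^{p-1}J\subseteq J^{[p]}$ if and only if it is generated by divisors of $f$.
\end{theorem}

\begin{proof}
If $u$ divides $f$, then $uf^{p-1}\in(u^p)$, which proves the ``if'' part. For the converse we may assume $J\neq0$. Let $u$ be an element of the reduced Gr\"obner basis of $J$, with leading monomial $m$, and let $D$ be the set of monomials that divide some monomial of $u$. By the two properties just recalled, $m$ is the only member of $D$ in $\init(J)$.

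Let $v$ be a $p$-component of $uf^{p-1}$. Then $v\in J$ by \eqref{EqComp}, and $\supp(v)\subseteq D$ by Lemma~\ref{LemmaSupport}. Choose $\mu\in K$ so that $m$ does not occur in $v-\mu u$. This element of $J$ has no monomial in $\init(J)$, so it is zero. Thus every $p$-component of $uf^{p-1}$ is a multiple of $u$, and $uf^{p-1}\in(u^p)$. It follows that $u^{p-1}$ divides $f^{p-1}$, and by unique factorization $u$ divides $f$.
\end{proof}

\begin{lemma}\label{LemmaCore}
Let $\fa\subsetneq S$ be an ideal, and $c\in S$. If $cf^{q-1}\in\fa^{[q]}$ for all $q\gg0$, then $c\in Q$.
\end{lemma}

\begin{proof}
Consider the ideal
\[
J=\{u\in S \mid uf^{q-1}\in\fa^{[q]}\text{ for all }q\gg0\}.
\]
By Lemma~\ref{LemmaSupport}, the $q$-components of $f^{q-1}$ are constants. They are not all zero, so $1\notin J$ by \eqref{EqComp}.

Let $u\in J$, and let $v$ be a $p$-component of $uf^{p-1}$. Then $vf^{q-1}$ is a $p$-component of
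\[
(f^{q-1})^p\,uf^{p-1}=uf^{pq-1},
\]
which lies in $(\fa^{[q]})^{[p]}$ for $q\gg0$. By \eqref{EqComp} we get $v\in J$, and so $f^{p-1}J\subseteq J^{[p]}$. By Theorem~\ref{ThmDivisors}, $J$ is generated by divisors of $f$. None of them is a unit, so each is a multiple of some $f_i$. Hence $J\subseteq Q$.
\end{proof}

We can now prove Theorem~\ref{ThmA}.

\begin{theorem}\label{ThmMain}
The ring $R=S/(f_1,\ldots,f_t)$ is geometrically F-regular. In particular, it is geometrically F-rational.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemmaIrred} the hypotheses survive any extension of $K$, so it is enough to show that $R$ is F-regular. Let $I\supseteq Q$ be a proper ideal of $S$, and suppose that the image of $z\in S$ lies in $(IR)^*$. Then there is $c\notin Q$ with $cz^q\in I^{[q]}+Q$ for $q\gg0$. Each $f_i$ divides $f$, so $f^{q-1}Q\subseteq Q^{[q]}\subseteq I^{[q]}$. Consequently $z^q\,cf^{q-1}\in I^{[q]}$, which by \eqref{EqComp} means that
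\[
cf^{q-1}\in (I:z)^{[q]}\qquad\text{for all } q\gg0.
\]
Since $c\notin Q$, Lemma~\ref{LemmaCore} forces $I:z=S$, that is, $z\in I$.

For a proper ideal of a localization $W^{-1}R$, with $W\subseteq S$, let $I$ be its preimage in $S$. Clearing denominators, we have $z\in S$, $c\in S\smallsetminus Q$, and $w_q\in W$ such that $c(w_qz)^q\in I^{[q]}+Q$ for $q\gg 0$. As $I:w_qz=I:z$, we reach the same display, and again $z\in I$.
\end{proof}

The case $t=1$ answers the question raised in \cite{BMW}.

\begin{corollary}
If $f$ is irreducible, then $S/(f)$ is geometrically F-rational.
\end{corollary}

\begin{remark}
The argument of \cite{CDNS} also yields strong F-regularity when $K$ is algebraically closed. Lemma~\ref{LemmaCore} gives this whenever $[K:K^p]<\infty$, with explicit splittings. Let $\m\supseteq Q$ be a maximal ideal of $S$, and $c\in S\smallsetminus Q$. By the lemma and \eqref{EqComp}, there are $q=p^e$ and a basis element $b$ such that $(cf^{q-1})_b\notin\m$. The map $u\mapsto(uf^{q-1})_b$ preserves $Q$, because $f^{q-1}Q\subseteq Q^{[q]}$. It therefore induces an $R_\m$-linear map $F^e_*(R_\m)\to R_\m$ that sends $F^e_*(c)$ to a unit. So every $R_\m$ is strongly F-regular, and hence so is $R$, since for F-finite rings this property can be checked at maximal ideals \cite[Theorem~3.1]{HH89}.
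\end{remark}

\begin{thebibliography}{CDNS25}

\bibitem[AE05]{AE}
I.~M. Aberbach and F.~Enescu, \emph{The structure of F-pure rings}, Math. Z. \textbf{250} (2005), 791--806.

\bibitem[Bad21]{Bad}
W.~Badilla-C\'espedes, \emph{F-invariants of Stanley--Reisner rings}, J. Pure Appl. Algebra \textbf{225} (2021).

\bibitem[BMS08]{BMS}
M.~Blickle, M.~Musta\c{t}\u{a}, and K.~E. Smith, \emph{Discreteness and rationality of F-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.

\bibitem[BMW24]{BMW}
D.~Bath, M.~Musta\c{t}\u{a}, and U.~Walther, \emph{Singularities of square-free polynomials}, arXiv:2412.11309.

\bibitem[Bri03]{Bri}
M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. \textbf{331} (2003), 13--23.

\bibitem[Bro22]{Bro}
A.~Brosowsky, \emph{The Cartier core map for Cartier algebras}, arXiv:2203.01911.

\bibitem[BST15]{BST}
M.~Blickle, K.~Schwede, and K.~Tucker, \emph{F-singularities via alterations}, Amer. J. Math. \textbf{137} (2015), 61--109.

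\bibitem[BW24]{BW}
D.~Bath and U.~Walther, \emph{Matroidal polynomials, their singularities, and applications to Feynman diagrams}, arXiv:2404.07885.

\bibitem[CDNS25]{CDNS}
A.~Conca, A.~De Stefani, L.~N\'u\~nez-Betancourt, and I.~Smirnov, \emph{F-singularities of polynomials with square-free support}, arXiv:2501.16198.

\bibitem[CLO15]{CLO}
D.~A. Cox, J.~Little, and D.~O'Shea, \emph{Ideals, varieties, and algorithms}, 4th ed., Springer, 2015.

\bibitem[Fed83]{Fed}
R.~Fedder, \emph{F-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Gla96]{Gla}
D.~Glassbrenner, \emph{Strong F-regularity in images of regular rings}, Proc. Amer. Math. Soc. \textbf{124} (1996), 345--353.

\bibitem[HH89]{HH89}
M.~Hochster and C.~Huneke, \emph{Tight closure and strong F-regularity}, M\'em. Soc. Math. France \textbf{38} (1989), 119--133.

\bibitem[HH90]{HH90}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

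\bibitem[Knu09]{Knu}
A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem[KV21]{KV}
M.~Koley and M.~Varbaro, \emph{Gr\"obner deformation and F-singularities}, arXiv:2107.12116.

\bibitem[Lar26]{Lar}
M.~Larson, \emph{F-rationality of multiplicity-free subvarieties}, arXiv:2608.16999.

\end{thebibliography}

\end{document}
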